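\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\EDdeg}{EDdeg}
\DeclareMathOperator{\PEDdeg}{EDdeg_{proj}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sU}{\mathcal{U}}

\title[ED degree via a sphere through the cone point]
{Projective Euclidean distance degree via a sphere through the cone point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Maxim, Rodriguez and Wang, conjectured by
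Aluffi and Harris, which expresses the Euclidean distance degree of any projective
variety as an Euler characteristic weighted by the local Euler obstruction.
\end{abstract}

\maketitle

\section{Introduction}

Fitting data to a model given by polynomial equations often means finding the
point of a variety that lies closest to a data point. The complexity of this task
is measured by the number of complex solutions of its critical equations.
Precisely, let $Y\subset\C^N$ be an irreducible closed subvariety with smooth
locus $Y_\reg$. Its \emph{Euclidean distance (ED) degree} $\EDdeg(Y)$, defined in
\cite{DHOST}, is the number of critical points on $Y_\reg$ of
\[
f_\beta(x)=\sum_i(x_i-\beta_i)^2
\]
for general $\beta\in\C^N$. Maxim, Rodriguez and Wang expressed this number
through MacPherson's local Euler obstruction $\Eu_Y$ and the complement of a
general sphere.

\begin{theorem}[\cite{MRW1}]\label{affine}
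For general $\beta\in\C^N$ and $c\in\C$,
\[
\EDdeg(Y)=(-1)^{\dim Y}\chi\big(\Eu_Y|_{\{f_\beta\neq c\}}\big).
\]
\end{theorem}

A model that is invariant under scaling is the affine cone $C(X)\subset\C^{n+1}$
over a projective variety $X\subset\bP^n$. One then sets
$\PEDdeg(X)=\EDdeg(C(X))$ and asks for a formula involving only $X$. Write
\[
q(x)=x_0^2+\cdots+x_n^2,\qquad l_\beta(x)=\beta_0x_0+\cdots+\beta_nx_n .
\]
Let $Q=\{q=0\}\subset\bP^n$ be the isotropic quadric, let
$H_\beta=\{l_\beta=0\}\subset\bP^n$, and put
$\sU_\beta=\bP^n\setminus(Q\cup H_\beta)$. Aluffi and Harris settled the smooth
case by means of characteristic classes.

\begin{theorem}[{\cite[Theorem 8.1]{AH}}]
If $X$ is smooth and $X\not\subset Q$, then for general $\beta$,
\[
\PEDdeg(X)=(-1)^{\dim X}\chi(X\cap\sU_\beta).
\]
\end{theorem}

They conjectured an extension to singular varieties, which Maxim, Rodriguez and
Wang established. It is the theorem that we reprove here.

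\begin{theorem}[{\cite[Theorem 1.3]{MRW2}}]\label{main}
For every irreducible closed subvariety $X\subset\bP^n$ and general
$\beta\in\C^{n+1}\setminus\{0\}$,
\[
\PEDdeg(X)=(-1)^{\dim X}\chi\big(\Eu_X|_{\sU_\beta}\big).
\]
\end{theorem}

The only earlier proof known to us is that of \cite{MRW2}. It matches the critical
points of $f_\beta$ with the zeros of $d\log(l_\beta^2/q)$ on $X_\reg$, and lifts
both sides of the formula to a double cover of $X\setminus Q$. There it applies
the formula of Seade, Tib\u ar and Verjovsky \cite{STV} for the number of critical
points of a linear function. The authors of \cite{MRW2} point out that the cone
point makes it hard to argue on $C(X)$ from Theorem~\ref{affine}.

Our observation is that this difficulty disappears if the sphere centered at
$\beta$ is made to pass \emph{through} the cone point. That sphere is
$\{q=2l_\beta\}$. A line through the origin meets it in exactly one further point
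if and only if the line belongs to $\sU_\beta$; this is stereographic projection.
The Euler characteristic in Theorem~\ref{main} can therefore be read off one line
at a time. The logarithmic form, the matching of critical points and the double
cover are not needed, and the case $X\subset Q$ requires no separate treatment.

Such a sphere is not general, so we need a variant of the formula of \cite{STV}.
We prove it directly, by the classical Euler characteristic count in a Lefschetz
pencil. Thus neither that formula nor Theorem~\ref{affine} is assumed, and
everything we quote about the Euler obstruction is local.

Section~\ref{sec:linear} recalls these local properties and carries out the count.
Theorem~\ref{main} is proved in Section~\ref{sec:cone} and illustrated in
Section~\ref{sec:ex}.

\section{Local Euler obstruction and critical points of linear forms}
\label{sec:linear}

We write $\chi$ for the Euler characteristic with compact supports. It is additive
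on semialgebraic sets, and it equals the usual one on compact sets and on complex
varieties. For a constructible function $\varphi$ and a semialgebraic set $A$, put
$\chi(\varphi|_A)=\sum_k k\,\chi(A\cap\varphi^{-1}(k))$. We use two standard facts
from topology.

\smallskip
\noindent\emph{Fubini's formula} \cite[Section 4.1]{Di}. If $g\colon V\to W$ is a
morphism of complex varieties and $\varphi$ is constructible on $V$, then
$w\mapsto\chi(\varphi|_{g^{-1}(w)})$ is a constructible function on $W$ with Euler
characteristic $\chi(\varphi)$.

\smallskip
\noindent\emph{Isotopy.} If a hyperplane $P$ is transversal to the strata of a
compact Whitney stratified set $K\subset\bP^N$, then $S\cap P'$ is homeomorphic to
$S\cap P$ for every stratum $S$ and every hyperplane $P'$ near $P$. This is Thom's
first isotopy lemma \cite[Part I, 1.5]{GM} for the family of sections $K\cap P'$.

\smallskip
Let $Z$ be an irreducible variety of dimension $m$, with an algebraic Whitney
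stratification whose strata are connected and include $Z_\reg$. If $Z$ is closed
in $\C^N$ and $L$ is a linear form, a point $p$ of a stratum $S$ is
\emph{critical} when $L$ vanishes on $T_pS$. It is a \emph{Morse point} if, in
addition, $L|_S$ has nondegenerate Hessian at $p$, and $L$ vanishes on no limit at
$p$ of tangent spaces to another stratum. The local Euler obstruction \cite{Mac}
has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{const} $\Eu_Z$ is constant on each stratum and equals $1$ on $Z_\reg$.
\item\label{prod} $\Eu_Z(p)$ depends only on the germ $(Z,p)$, and
$\Eu_{Z\times\C}(p,t)=\Eu_Z(p)$.
\item\label{local} Let $p$ be a Morse point of $L$, and let $B$ be a sufficiently
small closed ball centered at $p$. For $s\neq L(p)$ sufficiently close to $L(p)$,
\[
\Eu_Z(p)-\chi\big(\Eu_Z|_{B\cap\{L=s\}}\big)=
\begin{cases}(-1)^m&\text{if }p\in Z_\reg,\\ 0&\text{otherwise.}\end{cases}
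\]
\end{enumerate}
At a smooth point, \ref{local} holds because the Milnor fiber of a nondegenerate
critical point has the homotopy type of $S^{m-1}$. At a singular point, it is the
usual recursive description of $\Eu_Z$ by complex links. Indeed, the left side is
$(-1)^{\dim S}$ times the normal Morse index of $\Eu_Z$ along the stratum $S$ of
$p$, and this index is zero for $S\neq Z_\reg$. See \cite[Section 2.2]{ST} for both
statements, and \cite[(5.35)]{Sch} for a proof of the second.

The next statement is \cite[Equation (2)]{STV} (see also \cite[Theorem 1.2]{ST}),
with the general level of $L$ replaced by the level $0$. We choose $L$ as in those
papers. The difference is that the origin may be a singular point of $Z$, so the
hyperplane $\{L=0\}$ need not be transversal to the strata.

\begin{proposition}\label{pencil}
Let $Z\subset\C^N$ be closed and irreducible of dimension $m\geq1$. For a general
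linear form $L$, without constant term,
\begin{equation}\label{eq:pencil}
\#\{\text{critical points of }L|_{Z_\reg}\}
=(-1)^m\chi\big(\Eu_Z|_{\{L\neq0\}}\big).
\end{equation}
\end{proposition}

\begin{proof}
Take a Whitney stratification of the closure $\overline Z\subset\bP^N$, with
connected strata, such that $Z_\reg$ is a stratum and the part at infinity
$\overline Z\cap\{z_0=0\}$ is a union of strata. A general $L$ has two properties:
\begin{enumerate}[label=(\alph*)]
\item\label{morse} it has finitely many critical points in $Z$, all of them Morse;
\item\label{bertini} it vanishes transversally on $Z_\reg$ and on each stratum at
infinity.
\end{enumerate}
For \ref{morse}, note that the conormal bundle
$\Lambda_S=\{(p,L): p\in S,\ L|_{T_pS}=0\}$ of a stratum $S\subset Z$ has dimension
$N$. So a general $L$ is a regular value of the projection
$\Lambda_S\to(\C^N)^\vee$ and lies outside the image of
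$\overline{\Lambda_S}\setminus\Lambda_S$. Taken over all $S$, these are the two
Morse conditions. Property \ref{bertini} is Bertini's theorem, except at the
origin, which is the only base point. If the origin lies in $Z_\reg$, a general $L$
is nonzero on $T_0Z$.

For $t\in\C$, put $e(t)=\chi(\Eu_Z|_{\{L=t\}})$, and let $\nu(t)$ be the number of
critical points of $L|_{Z_\reg}$ with value $t$. We claim that
\begin{equation}\label{eq:jump}
e(t)-e(s)=(-1)^m\nu(t)\qquad\text{for $s\neq t$ close to $t$.}
\end{equation}
The equation of the hyperplane $P_t=\{L=tz_0\}\subset\bP^N$ reduces to $L=0$ at
infinity. By \ref{bertini}, $P_t$ is therefore transversal to all strata of
$\overline Z$, except at the critical points $p\in Z\cap P_t$. Choose small
disjoint closed balls $B_p$ centered at these points. Their boundaries are
transversal to every stratum $S$ and to every $S\cap P_t$. Hence the sets
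$S\setminus\bigcup B_p$ and $S\cap\partial B_p$ form a Whitney stratification of a
compact set, and $P_t$ is transversal to it. By isotopy, the complement of the
balls contributes equally to $e(t)$ and $e(s)$. Each $Z\cap P_t\cap B_p$ is a cone
with vertex $p$, compatibly with the strata \cite[Section 9.3]{BCR}. Since
$\chi((0,1])=0$, it contributes $\Eu_Z(p)$ to $e(t)$. Summing \ref{local} over the
points $p$ now gives \eqref{eq:jump}.

Being constructible, $e$ equals a constant $e_0$ outside a finite set, so
$e=e_0+(-1)^m\nu$ by \eqref{eq:jump}. Fubini's formula for $L$ yields
\[
\chi\big(\Eu_Z|_{\{L\neq0\}}\big)=e_0\,\chi(\C^*)+(-1)^m\sum_{t\neq0}\nu(t).
\]
This is \eqref{eq:pencil}, because $\chi(\C^*)=0$ and, by \ref{bertini},
$\nu(0)=0$.
\end{proof}

\section{Euclidean distance degree of an affine cone}\label{sec:cone}

Fix $X$ as in Theorem~\ref{main} and write $C=C(X)$. Since
$f_\beta=q-2l_\beta+q(\beta)$, the level set of $f_\beta$ through the origin is the
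sphere $\{q=2l_\beta\}$.

\begin{lemma}\label{lines}
For every $\beta\neq0$,
\[
\chi\big(\Eu_C|_{\{q\neq2l_\beta\}}\big)=-\chi\big(\Eu_X|_{\sU_\beta}\big).
\]
\end{lemma}

\begin{proof}
The set $C\cap\{q\neq2l_\beta\}$ misses the origin, so it maps to $X$ by
$x\mapsto[x]$. The fiber over $[x]$ is
\[
\{tx : t\in\C^*,\ t\,q(x)\neq2l_\beta(x)\}.
\]
If $q(x)$ and $l_\beta(x)$ are both nonzero, this is $\C^*$ minus a point. If
exactly one of them vanishes it is $\C^*$, and if both vanish it is empty. So its
Euler characteristic is $-1$ for $[x]\in\sU_\beta$, and $0$ otherwise. As
$C\setminus\{0\}\to X$ is a locally trivial $\C^*$-bundle, \ref{prod} shows that
$\Eu_C$ has the constant value $\Eu_X([x])$ on this fiber. Now apply Fubini's
formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Following \cite[Section 3.3]{MRW1}, we make the distance function linear by
identifying $C$ with the graph
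\[
Z=\{(x,w)\in C\times\C : w=q(x)\}\subset\C^{n+2}.
\]
Up to a nonzero factor, which changes neither side of \eqref{eq:pencil}, a general
linear form on $\C^{n+2}$ is $w-2l_\beta(x)$ with $\beta$ general. It restricts on
$C$ to $q-2l_\beta$, which has the same critical points as $f_\beta$.
Proposition~\ref{pencil} and Lemma~\ref{lines} give
\[
\EDdeg(C)=(-1)^{\dim X+1}\chi\big(\Eu_C|_{\{q\neq2l_\beta\}}\big)
=(-1)^{\dim X}\chi\big(\Eu_X|_{\sU_\beta}\big).\qedhere
\]
\end{proof}

\begin{remark}
The same proof applies to any homogeneous polynomial $g$ of degree $k\geq2$ in
place of $q$. Over a point where $g\,l_\beta\neq0$, the fiber in Lemma~\ref{lines}
becomes $\C^*$ minus $k-1$ points. So for general $\beta$, the function
$g-2l_\beta$ has
\[
(k-1)(-1)^{\dim X}\chi\big(\Eu_X|_{\{g\,l_\beta\neq0\}}\big)
\]
critical points on $C_\reg$. For $k=2$ this includes the weighted version of
Theorem~\ref{main} stated in \cite{MRW3}. For $X=\bP^n$, dividing by $k-1$ gives
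the formula of Dimca and Papadima \cite{DP} for the degree of the gradient map of
$g$.
\end{remark}

\section{Examples}\label{sec:ex}

We compare the formula with known values in two cases. In both, $\beta$ is
general.

\begin{ex}
The cuspidal cubic $X=\{x_0x_2^2=x_1^3\}\subset\bP^2$ is homeomorphic to $\bP^1$
through $t\mapsto[1:t^2:t^3]$. It meets $Q$ at the six distinct roots of
$1+t^4+t^6$, and it meets $H_\beta$ at three other points. The cusp lies in
$\sU_\beta$, and $\Eu_X$ equals $2$ there by \ref{local}. Hence
\[
\PEDdeg(X)=-\big((2-6-3)+1\big)=6.
\]
This is the sum of the degree and the class of $X$, in agreement with
\cite[Theorem 5.4]{DHOST}.
\end{ex}

\begin{ex}
Let $C\subset\C^4$ be the cone of $2\times2$ matrices of rank at most one, so that
$X=\bP^1\times\bP^1$. We have $q(uv^T)=(u_0^2+u_1^2)(v_0^2+v_1^2)$. Thus $Q$ meets
$X$ non-transversally, in four lines, and $X\setminus Q\cong(\C^*)^2$. The conic
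$X\cap H_\beta$ meets these lines in four points. Hence
\[
\PEDdeg(X)=0-(2-4)=2.
\]
The two critical points are the two summands in the singular value decomposition
of the data matrix; see \cite[Example 2.3]{DHOST}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AH} P.~Aluffi and C.~Harris,
\emph{The Euclidean distance degree of smooth complex projective varieties},
Algebra Number Theory \textbf{12} (2018), 2005--2032.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy,
\emph{Real algebraic geometry}, Springer, 1998.

\bibitem{Di} A.~Dimca, \emph{Sheaves in topology}, Springer, 2004.

\bibitem{DP} A.~Dimca and S.~Papadima,
\emph{Hypersurface complements, Milnor fibers and higher homotopy groups of
arrangements}, Ann. of Math. \textbf{158} (2003), 473--507.

\bibitem{DHOST} J.~Draisma, E.~Horobe\c t, G.~Ottaviani, B.~Sturmfels and
R.~R.~Thomas, \emph{The Euclidean distance degree of an algebraic variety},
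Found. Comput. Math. \textbf{16} (2016), 99--149.

\bibitem{GM} M.~Goresky and R.~MacPherson,
\emph{Stratified Morse theory}, Springer, 1988.

\bibitem{Mac} R.~MacPherson,
\emph{Chern classes for singular algebraic varieties},
Ann. of Math. \textbf{100} (1974), 423--432.

\bibitem{MRW1} L.~G.~Maxim, J.~I.~Rodriguez and B.~Wang,
\emph{Euclidean distance degree of the multiview variety},
SIAM J. Appl. Algebra Geom. \textbf{4} (2020), 28--48; arXiv:1812.05648.

\bibitem{MRW2} L.~G.~Maxim, J.~I.~Rodriguez and B.~Wang,
\emph{Euclidean distance degree of projective varieties},
Int. Math. Res. Not. IMRN (2021); arXiv:1901.05550.

\bibitem{MRW3} L.~G.~Maxim, J.~I.~Rodriguez and B.~Wang,
\emph{Euclidean distance degree defect of singular projective varieties},
arXiv:2605.13726.

\bibitem{Sch} J.~Sch\"urmann,
\emph{Topology of singular spaces and constructible sheaves}, Birkh\"auser, 2003.

\bibitem{ST} J.~Sch\"urmann and M.~Tib\u ar,
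\emph{Index formula for MacPherson cycles of affine algebraic varieties},
Tohoku Math. J. \textbf{62} (2010), 29--44; arXiv:math/0603338.

\bibitem{STV} J.~Seade, M.~Tib\u ar and A.~Verjovsky,
\emph{Global Euler obstruction and polar invariants},
Math. Ann. \textbf{333} (2005), 393--403; arXiv:math/0310431.

\end{thebibliography}

\end{document}
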